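\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\rd{\mathrm d}
\def\e{\mathrm e}
\def\ri{\mathrm i}
\def\rRe{\mathrm{Re}}
\def\rIm{\mathrm{Im}}
\def\supp{\mathrm{supp}}
\def\dist{\mathrm{dist}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Om{\Omega}
\def\Si{\Sigma}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\te{\theta}
\def\vp{\varphi}
\def\om{\omega}
\def\f{\frac}
\def\nb{\nabla}
\def\ov{\overline}
\def\pa{\partial}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\tri{\triangle}
\def\lan{\langle}
\def\ran{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

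\title{\bf Inverse moving source problem for time-fractional evolution equations: The sharp number of determinable profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many profiles of moving sources can be recovered from one local observation of an evolution equation of order $\al\in(0,2]$ in time. For sources with distinct constant velocities, the answer is the numerator of $\al$ if $\al$ is rational, and there is no bound if $\al$ is irrational. For $0<\al<2$, the data may be taken in any open subset of the domain or of its boundary during an arbitrarily short time, and the orbits may be curved if they are initially analytic. For $\al=2$, two subsonic profiles are determined from any open subset, with an observation time which cannot be lowered in general. For irrational $\al$, the data also determine the number of sources and their analytic orbits. Finally, for $0<\al<2$ we recover one profile on a non-smooth orbit from partial boundary data in finite time.
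\vskip 4.5mm
\noindent{\bf Keywords}\ \ inverse moving source problem, time-fractional evolution equation, uniqueness, non-uniqueness, propagation of analyticity
\end{abstract}

\section{Introduction}

Fix $0<\al\le2$ and $0<T<\infty$, and let $\Om\subset\BR^d$ ($d\ge2$) be a bounded connected open set whose boundary is smooth. We study the system
\begin{equation}\label{eq-IBVP}
\begin{cases}
(\pa_{0+}^\al-\tri)u=F & \mbox{in }\Om\times(0,T),\\
u=\pa_t^{\lceil\al\rceil-1}u=0 & \mbox{in }\Om\times\{0\},\\
u=0 & \mbox{on }\pa\Om\times(0,T),
\end{cases}
\end{equation}
where $\pa_{0+}^\al$ is the Caputo derivative. The orders $\al=1,2$ give the heat and wave equations, and the other orders serve as models of anomalous diffusion and viscoelasticity. Unless stated otherwise, $F$ is a superposition of $N$ moving sources,
\begin{equation}\label{eq-F}
F(x,t)=\sum_{j=1}^N h_j(t)f_j(x-\rho_j(t)).
\end{equation}
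The profiles $f_j\in L^2(\BR^d)$ have compact support in $\Om$. The amplitudes $h_j$ and the orbits $\rho_j$ are continuous on $[0,T]$, and we normalize $\rho_j(0)=0$ by translating $f_j$. We call the motion {\it uniform} if
\begin{equation}\label{eq-uniform}
h_j\equiv1,\quad\rho_j(t)=p_jt,\quad p_1,\ldots,p_N\in\BR^d\mbox{ pairwise distinct}.
\end{equation}
Throughout, $\om\subset\Om$ and $\Si\subset\pa\Om$ are arbitrary nonempty (relatively) open sets, and $\nu$ is the outward unit normal.

\begin{prob}\label{prob-1}
Given $h_j$ and $\rho_j$, determine $f_1,\ldots,f_N$ from $u|_{\om\times(0,T)}$ or from $\pa_\nu u|_{\Si\times(0,T)}$. How large can $N$ be?
\end{prob}

\begin{prob}\label{prob-2}
For $N=1$, determine the profile from $\pa_\nu u|_{\Si\times(0,T)}$ when the known orbit is not smooth and the known amplitude is only assumed not to vanish identically.
\end{prob}

Both problems are linear. Uniqueness therefore means that all profiles vanish under the condition
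\begin{equation}\label{eq-int}
u=0\quad\mbox{in }\om\times(0,T),
\end{equation}
or under the condition
\begin{equation}\label{eq-bdy}
\pa_\nu u=0\quad\mbox{on }\Si\times(0,T).
\end{equation}

The closest earlier work is that of Liu, Hu and Yamamoto \cite{LHY21}. For uniform motion they determined $\lceil\al\rceil$ profiles, that is, one or two, from interior data with $\pa\om\supset\pa\Om$; only for $\al=1$ was $\om$ arbitrary. They also determined one profile on a smooth orbit from Cauchy data on all of $\pa\Om\times(0,\infty)$, for a compactly supported amplitude with nonzero integral. As open directions they listed general orbits, subdomains which do not surround $\Om$, and partial boundary data. Reconstruction schemes were given in \cite{L21}, and the recovery of an orbit for a known profile in \cite{HLY20}. For moving sources in equations of integer order, see e.g.\ \cite{AET22,QXZ26,Z23}.

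Irrational orders are known to carry extra information on sources. For irrational $\al\in(0,1)$, Janno and Kian \cite{JK22} recovered both factors of a source $\si(t)f(x)$, and Janno \cite{J26} recovered a general source together with the initial state. These results require the source to be switched off before the observation ends. Ashurov and Yamamoto \cite{AY26} used irrationality with a decaying source and data for all $t>0$. In Problem \ref{prob-1} the sources act during the whole observation, and we need to treat rational orders as well.

We show that the answer to Problem \ref{prob-1} for uniform motion is
\[
m(\al):=\begin{cases}
m & \mbox{if $\al=m/q$ with coprime positive integers $m,q$},\\
\infty & \mbox{if $\al$ is irrational}.
\end{cases}
\]
For example, the orders $1/2$, $2/3$, $9/10$, $1$, $3/2$, $2$ allow exactly $1$, $2$, $9$, $1$, $3$, $2$ profiles. Thus the count $\lceil\al\rceil$ is optimal only for $\al=2$ and $\al=1/q$.

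For $\al<2$, we use the Taylor coefficients of $F$ at $t=0$ to build a wave which vanishes in $\om$ for all positive values of an auxiliary time. We then continue this wave through the complex upper half-plane to negative times. This replaces $F(\,\cdot\,,t)$ formally by $F(\,\cdot\,,\e^{2\pi\ri/\al}t)$, and repeating the step gives $m(\al)$ independent relations among the profiles. Several ingredients have precedents. Rotation by $\e^{2\pi\ri/\al}$ was used in \cite{JK22,J26}, where it comes from an exact continuation of the Laplace transform of the data; data taken while the source acts give no such continuation. Transforms from wave equations to fractional ones go back to subordination \cite{B00} and were applied to inverse problems in \cite{MY13}. The Gaussian averaging in Lemma \ref{lem-prop} follows an idea of Robbiano \cite{R91}; for related results on the propagation of analyticity, see \cite{L92,LL24}. For $\al=2$ we start from the transport operators used in \cite{LHY21}.

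Section \ref{sec-main} contains the notation, four lemmas and the main results. The lemmas are proved in Section \ref{sec-lem}. Section \ref{sec-proof} proves Theorem \ref{thm-main}, and Section \ref{sec-other} proves Theorems \ref{thm-irr} and \ref{thm-one}. Section \ref{sec-end} lists what remains open.

\section{Preliminaries and main results}\label{sec-main}

Write $\|\cdot\|$ for the norm of $L^2(\Om)$ and $\lan a,b\ran=\int_\Om ab\,\rd x$, without complex conjugation. Let $A=-\tri$ with domain $H^2(\Om)\cap H_0^1(\Om)$. We denote its eigenvalues by $\ka_n^2$, where $0<\ka_1\le\ka_2\le\cdots$, and choose a real orthonormal basis of eigenfunctions $\vp_n$. By Weyl's law, $\sum_n\exp(-c\ka_n^\ga)<\infty$ for all $c,\ga>0$. The letters $C,c$ denote positive constants which may change from line to line.

Let $J^\ga g(t)=\Ga(\ga)^{-1}\int_0^t(t-\si)^{\ga-1}g(\si)\,\rd\si$. For $F\in L^\infty(0,T;L^2(\Om))$, the solution to \eqref{eq-IBVP} is the unique $u\in L^\infty(0,T;H_0^1(\Om))$ satisfying
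\begin{equation}\label{eq-weak}
u-J^\al\tri u=J^\al F.
\end{equation}
In terms of the Mittag-Leffler function it is given by (see \cite{SY11})
\[
u(t)=\int_0^t\si^{\al-1}E_{\al,\al}(-\si^\al A)F(t-\si)\,\rd\si.
\]
For $\al=2$ this is the usual finite energy solution. For $\al<2$, the bound $|E_{\al,\al}(-y)|\le C/(1+y)$, $y\ge0$, gives $u\in L^\infty(0,T;H^{7/4}(\Om))$, so \eqref{eq-bdy} makes sense. Moreover, if $F$ is extended by zero to larger times, then $\|u(t)\|\le Ct^\al$ and the Laplace transforms satisfy
\begin{equation}\label{eq-Laplace}
\wh u(z)=(z^\al+A)^{-1}\wh F(z),\quad z>0.
\end{equation}
The compact set swept by the sources up to time $t$ is denoted by
\[
K(t):=\bigcup_{j=1}^N\bigcup_{0\le\si\le t}(\supp\,f_j+\rho_j(\si)).
\]
It lies in $\Om$ when $t$ is small. The first two lemmas are standard.

\begin{lem}\label{lem-Laplace}
Let $a<c$ be real numbers and $g\in L^1(a,\infty)$. If $\int_a^\infty\e^{-\la\tau}g(\tau)\,\rd\tau=O(\e^{-c\la})$ as $\la\to+\infty$, then $g=0$ a.e.\ in $(a,c)$.
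\end{lem}

\begin{lem}\label{lem-bdy}
Let $0<\al<2$ and assume \eqref{eq-bdy}. Then there is a smooth bounded domain $\wt\Om\supset\Om$ with $\wt\Om\setminus\ov\Om\ne\emptyset$ such that the zero extensions of $u$ and $F$ satisfy \eqref{eq-IBVP} in $\wt\Om$.
\end{lem}

For $0<\al<2$ we put $\be:=2/\al>1$ and fix $1<s'<s<\be$. Let $X_\pm$ be the Hilbert spaces of formal series $a=\sum_na_n\vp_n$ with
\[
\|a\|_\pm^2:=\sum_n\exp(\pm2\ka_n^{1/s})|a_n|^2<\infty.
\]
Then $X_+\subset L^2(\Om)\subset X_-$, and $\lan a,\psi\ran=\sum_na_n\psi_n$ pairs $X_-$ with $X_+$. Functions of $A$ act on these spaces coefficientwise. For an open set $O\subset\Om$, let $X_+(O)$ consist of those $\psi\in X_+$ with compact support in $O$, and set
\[
|a|_O:=\sup\{|\lan a,\psi\ran|;\ \psi\in X_+(O),\ \|\psi\|_+\le1\}\le\|a\|_-.
\]
We say that $a\in X_-$ {\it vanishes in} $O$ if $|a|_O=0$.

A {\it cutoff} is a function $\chi\in C_0^\infty(\Om)$ with $|\pa^\ga\chi|\le C^{|\ga|+1}(|\ga|!)^{s'}$ for all multi-indices $\ga$. Derivatives of cutoffs are cutoffs. Since $s'>1$, every compact subset of an open set $O\subset\Om$ admits a nonnegative cutoff which is supported in $O$ and equals $1$ near that subset \cite[Sections 1.3--1.4]{H90}.

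\begin{lem}\label{lem-Gevrey}
{\rm(a)} Let $\chi$ be a cutoff, and let $v$ be smooth with $|\pa^\ga v|\le MC_0^{|\ga|}|\ga|!$ on $\supp\,\chi$ for all $\ga$. Then $\chi v\in X_+$ and $\|\chi v\|_+\le CM$, where $C$ is independent of $v$ and $M$.

{\rm(b)} Let $h_j,\rho_j$ be real-analytic on $[0,\de]$ and $K(\de)\subset\Om$. Then each $\lan F(t),\vp_n\ran$ is real-analytic on $[0,\de]$. Moreover, $F\in C^\infty([0,\de];X_-)$ and
\begin{equation}\label{eq-Gevrey}
\|\pa_t^kF(t)\|_-\le C^{k+1}(k!)^s,\quad0\le t\le\de,\ k\ge0.
\end{equation}
\end{lem}

The next lemma allows an arbitrary $\om$, even one enclosed by the sources. Set $E_\mu:=\mathrm{span}\{\vp_n;\ \ka_n\le\mu\}$.

\begin{lem}\label{lem-prop}
There is a constant $\La>0$ with the following properties.

{\rm(a)} $\|v\|\le\La\,\e^{\La\mu}|v|_\om$ for all $\mu>0$ and $v\in E_\mu$.

{\rm(b)} Let $R\ge1$ and $a\in X_-$. Let $Z$ be an $X_-$-valued function which is continuous on the rectangle $\{0\le\rRe\,\tau\le2R,\ 0\le\rIm\,\tau\le R/2\}$ and holomorphic inside. If $\e^{-\ri\tau\sqrt A}a-Z(\tau)$ vanishes in $\om$ for all $\tau\in[0,2R]$, then
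\[
|a_n|\le C\exp(-(R/4-2\La)\ka_n)
\]
with $C$ independent of $n$.
\end{lem}

We can now state the results. Let $\dist_\Om$ be the path distance in $\Om$ and $T_\om:=\sup_{x\in\Om}\dist_\Om(x,\om)$.

\begin{thm}\label{thm-main}
Let $u$ solve \eqref{eq-IBVP}--\eqref{eq-F}.

{\rm(a)} Let $0<\al<2$ and $N\le m(\al)$. Assume that $h_j,\rho_j$ are real-analytic on some interval $[0,\de]$, that $h_j(0)\ne0$ for all $j$, and that the velocities $\rho_j'(0)$ are pairwise distinct. Then either of \eqref{eq-int} and \eqref{eq-bdy} implies $f_1=\cdots=f_N=0$.

{\rm(b)} Let $\al=2$ and $N\le2$. Assume \eqref{eq-uniform} with $|p_j|<1$, and assume $K(T)\subset\Om$ and $T>2T_\om$. Then \eqref{eq-int} implies $f_1=\cdots=f_N=0$.

{\rm(c)} Let $\al\in(0,2]$ be rational and $N=m(\al)+1$. Assume \eqref{eq-uniform}, and let $B$ be an open ball such that $K_B:=\bigcup_j\bigcup_{0\le t\le T}(\ov B+p_jt)\subset\Om$. Then there are nonzero $f_1,\ldots,f_N\in C_0^\infty(B)$ for which $u=0$ in $(\Om\setminus K_B)\times(0,T)$. In particular, \eqref{eq-bdy} holds, and \eqref{eq-int} holds for every $\om$ disjoint from $K_B$.
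\end{thm}

\begin{rem}
(a) Parts (a) and (b) contain the theorem of \cite{LHY21} on uniform motion. For $\al=2$, that theorem assumes $\pa\om\supset\pa\Om$, $T>2\inf_{y\notin\ov\Om}\sup_{x\in\Om}|x-y|$, and that the sources stay in a ball in $\Om$ of radius larger than $T\max_j|p_j|$. These conditions force $T>4T_\om$ and $|p_j|<1/4$. Our threshold $2T_\om$ cannot be lowered in general; see Remark \ref{rem-time}.

(b) Let $0<\al<2$ and consider two families of $N$ and $N'$ nonzero sources in uniform motion with {\it unknown} velocities. If $N+N'\le m(\al)$ and the data agree, then the families coincide, by part (a) applied to their difference. Splitting the sources of part (c) into two groups shows that this bound is sharp too.
\end{rem}

For irrational orders, the structure of the source need not be known.

\begin{thm}\label{thm-irr}
Let $\al\in(0,2)$ be irrational.

{\rm(a)} Suppose that $F:[0,T]\to L^2(\Om)$ is real-analytic, or that $F$ has the form \eqref{eq-F} with $h_j,\rho_j$ real-analytic on $[0,T]$ and $K(T)\subset\Om$. Then either of \eqref{eq-int} and \eqref{eq-bdy} implies $F=0$.

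{\rm(b)} Consider sources \eqref{eq-F} with $h_j\equiv1$, nonzero profiles, pairwise distinct orbits which are real-analytic on $[0,T]$, and $K(T)\subset\Om$. In this class, either of $u|_{\om\times(0,T)}$ and $\pa_\nu u|_{\Si\times(0,T)}$ determines $N$ and the set of pairs $\{(f_j,\rho_j)\}_{j=1}^N$.
\end{thm}

Theorem \ref{thm-main}(c) shows that both parts fail for every rational $\al$. Our last result answers Problem \ref{prob-2}. It strengthens the second theorem of \cite{LHY21} in the range $0<\al<2$.

\begin{thm}\label{thm-one}
Let $0<\al<2$ and $F(x,t)=h(t)f(x-\rho(t))$, where $h\in C[0,T]$ is not identically zero and $\rho$ is H\"older continuous with an exponent $\vartheta\in(\al/2,1]$. Assume that $K(T)$ lies in a compact set $K\subset\Om$ such that $\Om\setminus K$ is connected, for example a closed ball. Then \eqref{eq-bdy} implies $f=0$.
\end{thm}

\section{Proofs of Lemmas \ref{lem-Laplace}--\ref{lem-prop}}\label{sec-lem}

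\begin{proof}[Proof of Lemma $\ref{lem-Laplace}$]
The integral over $(c,\infty)$ is $O(\e^{-c\la})$. Hence the entire function $\int_a^c\e^{\la(c-\tau)}g(\tau)\,\rd\tau$, which has exponential type, is bounded on the positive real axis. It is also bounded for $\rRe\,\la\le0$. By the Phragm\'en--Lindel\"of theorem in the two remaining quadrants, it is bounded in $\BC$. It tends to $0$ as $\la\to-\infty$, so it is zero, and thus $g=0$ in $(a,c)$.
\end{proof}

\begin{proof}[Proof of Lemma $\ref{lem-bdy}$]
Push a small piece of $\Si$ outward to obtain $\wt\Om$ with $\pa\Om\cap\wt\Om\subset\Si$. The zero extension of $u$ lies in $L^\infty(0,T;H_0^1(\wt\Om))$. By \eqref{eq-weak} and elliptic regularity, $J^\al u(t)\in H^2(\Om)$, and its normal derivative vanishes on $\Si$. Green's formula with test functions in $C_0^\infty(\wt\Om)$ now gives \eqref{eq-weak} in $\wt\Om$.
\end{proof}

For the other two lemmas we need an interior estimate. If $v=\sum v_n\vp_n\in E_\mu$, then $\sum v_n\cosh(\ka_ny)\vp_n(x)$ is harmonic in $\Om\times\BR$, and its norm in $L^2(\Om\times(-r,r))$ is at most $\sqrt{2r}\,\e^{r\mu}\|v\|$. By the derivative estimates for harmonic functions, for each compact $K\subset\Om$ there are $r_0\in(0,1]$ and $C$ such that
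\begin{equation}\label{eq-interior}
\sup_K|\pa^\ga v|\le Cr^{-d/2}(C/r)^{|\ga|}|\ga|!\,\e^{r\mu}\|v\|,\quad v\in E_\mu,\ 0<r\le r_0.
\end{equation}

\begin{proof}[Proof of Lemma $\ref{lem-Gevrey}$]
(a) Leibniz's rule gives $\|\tri^l(\chi v)\|\le MC^{l+1}((2l)!)^{s'}$ for $l\ge0$. As $\chi v$ has compact support, integration by parts yields
\[
|\lan\chi v,\vp_n\ran|\le M\inf_{l\ge0}C^{l+1}((2l)!)^{s'}\ka_n^{-2l}\le CM\exp(-c\ka_n^{1/s'}).
\]
The assertion follows from $s'<s$.

(b) By \eqref{eq-interior}, $\vp_n$ extends holomorphically to the complex ball of radius $cr$ about any point of $K(\de)$, with the bound $Cr^{-d/2}\e^{r\ka_n}$. After decreasing $r_0$ and $c$, the function
\[
\lan F(t),\vp_n\ran=\sum_jh_j(t)\int_{\BR^d}f_j(x)\vp_n(x+\rho_j(t))\,\rd x
\]
therefore extends to the disc of radius $cr$ about any point of $[0,\de]$, with a bound of the same form. Cauchy's inequality with $r=r_0\min\{1,(k+1)/\ka_n\}$ gives
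\[
|\pa_t^k\lan F(t),\vp_n\ran|\le C^{k+1}(k+1+\ka_n)^{k+d/2}\le C^{k+1}(k!)^s\exp(\ka_n^{1/s}/2).
\]
Here we used $\ka^y\exp(-\ka^{1/s}/2)\le(2sy/\e)^{sy}$ for $\ka,y>0$. Summing over $n$ with the weight of $X_-$ proves the smoothness and \eqref{eq-Gevrey}.
\end{proof}

\begin{proof}[Proof of Lemma $\ref{lem-prop}$]
(a) Take a cutoff $\chi\ge0$ supported in $\om$ and equal to $1$ on a ball $\om'$. The spectral inequality of Lebeau and Robbiano \cite{LR95,JL99} states that $\|v\|\le C\e^{C\mu}\|v\|_{L^2(\om')}$ for all $v\in E_\mu$. By \eqref{eq-interior} and Lemma \ref{lem-Gevrey}(a), we have $\|\chi\ov v\|_+\le C\e^\mu\|v\|$. Hence
\[
\|v\|^2\le C\e^{C\mu}\lan v,\chi\ov v\ran\le C\e^{C\mu}|v|_\om\|v\|.
\]

(b) In this part the constants may depend on $R,a,Z$. For $\mu\ge1$ let $g_\mu(\tau):=\exp(-\mu\tau^2/(2R)+\ri\mu\tau)$ and
\[
a^\mu:=\sqrt{\f\mu{2\pi R}}\int_\BR g_\mu(\tau)\,\e^{-\ri(\tau+R)\sqrt A}a\,\rd\tau=\sum_n\exp\left(-\f{R(\ka_n-\mu)^2}{2\mu}\right)\e^{-\ri R\ka_n}a_n\vp_n.
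\]
Pair the integral with $\psi\in X_+(\om)$, $\|\psi\|_+\le1$. The part $|\tau|>R$ of the integral is $O(\e^{-R\mu/2})$. On $[-R,R]$ we may replace $\e^{-\ri(\tau+R)\sqrt A}a$ by $Z(\tau+R)$, and then move the path to the other three sides of $[-R,R]+\ri[0,R/2]$. On those sides,
\[
|g_\mu(x+\ri y)|=\exp\left(-\mu\left(\f{x^2-y^2}{2R}+y\right)\right)\le\e^{-3R\mu/8}.
\]
Thus $|a^\mu|_\om\le C\e^{-R\mu/4}$. The terms of $a^\mu$ with $\ka_n>2\mu$ have total $X_-$-norm at most $\e^{-R\mu/2}\|a\|_-$. So the remaining part $v\in E_{2\mu}$ also satisfies $|v|_\om\le C\e^{-R\mu/4}$, and (a) gives $\|v\|\le C\e^{-(R/4-2\La)\mu}$. For $\mu=\ka_n\ge1$ we have $|a_n|\le\|v\|$. The finitely many $n$ with $\ka_n<1$ only affect $C$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\subsection{Case of $0<\al<2$}

The next two lemmas concern any $F\in L^\infty(0,T;L^2(\Om))$ which belongs to $C^\infty([0,\de];X_-)$ and satisfies \eqref{eq-Gevrey} for some $\de\in(0,T]$. Put
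\[
F_k:=\pa_t^kF(0),\quad S(\tau):=A^{-1/2}\sin(\tau\sqrt A),\quad\eta:=\e^{\ri\pi\be}=\e^{2\pi\ri/\al}.
\]
For a bounded complex sequence $\bm b=(b_k)_{k\ge0}$, define
\begin{equation}\label{eq-w}
G_{\bm b}(\tau):=\sum_{k=0}^\infty b_kF_k\f{\tau^{\be k}}{\Ga(\be k+1)},\quad w_{\bm b}(\tau):=\int_0^\tau S(\tau-\si)G_{\bm b}(\si)\,\rd\si,\quad\tau\ge0.
\end{equation}
Since $\Ga(\be k+1)\ge(k!)^\be$ and $s<\be$, the series is an entire $X_-$-valued function of $\tau^\be$. We extend $G_{\bm b}$ to $\mathbb H:=\{\rIm\,\tau\ge0\}$ by taking $0\le\arg\tau\le\pi$. The function $w_{\bm b}$ is the wave with source $G_{\bm b}$ and zero initial values. Let $\mathcal I$ be the linear space of those $\bm b$ for which $w_{\bm b}(\tau)$ vanishes in $\om$ for every $\tau>0$.

\begin{lem}\label{lem-transfer}
If \eqref{eq-int} holds, then $\bm1=(1,1,\ldots)\in\mathcal I$.
\end{lem}

\begin{proof}
Replace $F$ by $0$ for $t>\de$, which does not change $u$ on $(0,\de)$. Fix $\psi\in X_+(\om)$. For large $\la>0$ put $z=\la^\be$, so that $z^\al=\la^2$, and put $M=\lfloor\la\rfloor$. Call a quantity {\it negligible} if it is $O(\e^{-L\la})$ for every $L>0$. Since $(k!)^s\le\la^{sk}$ for $k\le M$, Taylor's formula and \eqref{eq-Gevrey} give
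\begin{align*}
\left\|\wh F(z)-\sum_{k<M}z^{-k-1}F_k\right\|_- & \le C^{M+1}(M!)^sz^{-M-1}+\e^{-\de z/2}\sum_{k<M}C^{k+1}(k!)^s(2/z)^{k+1}\\
& \le C(C\la^{s-\be})^M+C\e^{-\de z/2},
\end{align*}
which is negligible. By \eqref{eq-int}, $\lan\wh u(z),\psi\ran=O(\e^{-\de z/2})$ is negligible too. Using \eqref{eq-Laplace} and multiplying by $\la^{\be-1}$, we find that
\[
Y(\la):=\sum_{k<M}\la^{-\be k-1}\lan(\la^2+A)^{-1}F_k,\psi\ran
\]
is negligible.

Write $g(\tau):=\lan w_{\bm1}(\tau),\psi\ran=\sum_kg_k(\tau)$, where
\begin{equation}\label{eq-gk}
g_k(\tau):=\int_0^\tau\lan S(\tau-\si)F_k,\psi\ran\f{\si^{\be k}\,\rd\si}{\Ga(\be k+1)},\quad|g_k(\tau)|\le C^{k+1}(k!)^s\f{\tau^{\be k+1}}{\Ga(\be k+2)}.
\end{equation}
The Laplace transform of $g_k$ at $\la$ is the $k$-th term of $Y(\la)$. Hence, for fixed $L>0$,
\[
\int_0^{2L}\e^{-\la\tau}g\,\rd\tau-Y(\la)=\sum_{k\ge M}\int_0^{2L}\e^{-\la\tau}g_k\,\rd\tau-\sum_{k<M}\int_{2L}^\infty\e^{-\la\tau}g_k\,\rd\tau.
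\]
The first sum is bounded by $\sum_{k\ge M}C_L^{k+1}(k!)^{s-\be}$, which is negligible. The second is bounded by
\[
\e^{-L\la}\sum_{k<M}C^{k+1}(k!)^s(2/\la)^{\be k+2}=O(\e^{-L\la}).
\]
Lemma \ref{lem-Laplace} gives $g=0$ in $(0,L)$, and $L$ is arbitrary.
\end{proof}

\begin{lem}\label{lem-rotate}
Let $\bm b\in\mathcal I$. Then $w_{\bm b}$ extends to an $X_-$-valued function which is continuous on $\mathbb H$ and holomorphic inside. Moreover, $(\eta^kb_k)_{k\ge0}\in\mathcal I$.
\end{lem}

\begin{proof}
We drop the index $\bm b$. Each coefficient of $w$ extends to $\mathbb H$ by formula \eqref{eq-w}, with the integral taken along a segment. The point is to show that the resulting series belongs to $X_-$.

Fix $R\ge1$. For $0\le\rIm\,\tau\le R$, define by integration along segments
\begin{gather*}
Z(\tau):=A^{-1/2}\int_0^\tau\e^{\ri(\tau-\si)\sqrt A}G(\si)\,\rd\si-A^{-1/2}\int_{\ri R}^\tau\e^{-\ri(\tau-\si)\sqrt A}G(\si)\,\rd\si,\\
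a:=A^{-1/2}\int_0^{\ri R}\e^{\ri\si\sqrt A}G(\si)\,\rd\si.
\end{gather*}
In the three integrals we have, respectively, $\rIm\,\si\le\rIm\,\tau$, $\rIm\,\si\ge\rIm\,\tau$ and $\rIm\,\si\ge0$. So all three exponentials are contractions on $X_-$. Therefore $a\in X_-$, and $Z$ is an $X_-$-valued function, continuous on the strip and holomorphic inside. Cauchy's theorem, applied to each coefficient, gives
\begin{equation}\label{eq-split}
2\ri\,w(\tau)=Z(\tau)-\e^{-\ri\tau\sqrt A}a.
\end{equation}
Since $\bm b\in\mathcal I$, Lemma \ref{lem-prop}(b) applies. It shows that $\e^{-\ri\tau\sqrt A}a$ is holomorphic with values in $L^2(\Om)$ for $\rIm\,\tau<R/4-2\La$. As $R$ is arbitrary and $\La$ does not depend on $R$, \eqref{eq-split} proves the first assertion.

For $\psi\in X_+(\om)$, the function $\lan w(\tau),\psi\ran$ vanishes on the positive real axis. By the reflection principle it vanishes on all of $\mathbb H$. The substitution $\si\mapsto-\si$ in each coefficient shows that
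\[
w(-\tau)=\int_0^\tau S(\tau-\si)G(\e^{\ri\pi}\si)\,\rd\si,\quad\tau>0.
\]
Since $G(\e^{\ri\pi}\si)$ is the series in \eqref{eq-w} with $b_k$ replaced by $\eta^kb_k$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-main}${\rm(a)}]
Decreasing $T$ and $\de$, we may assume $\de=T$ and $K:=K(\de)\subset\Om$. By Lemma \ref{lem-bdy}, it suffices to treat \eqref{eq-int}. Lemmas \ref{lem-Gevrey}(b), \ref{lem-transfer} and \ref{lem-rotate} show that
\begin{equation}\label{eq-poly}
(P(\eta^k))_{k\ge0}\in\mathcal I\quad\mbox{for every polynomial }P.
\end{equation}
The multiplicative order of $\eta$ is $m(\al)\ge N$, so $1,\eta,\ldots,\eta^{N-1}$ are distinct. For $0\le r<N$ choose a polynomial $P_r$ with $P_r(\eta^k)=\de_{rk}$ for $0\le k<N$. Let $G^r,w^r$ be the functions \eqref{eq-w} for the sequence $(P_r(\eta^k))_k$.\medskip

{\bf Step 1}\ \ We show that $w^r(\tau)$ vanishes in $\Om\setminus K$ for all $\tau>0$. Let $\psi\in X_+(\Om\setminus K)$. By the finite speed of propagation, $\lan S(\tau)F(t),\psi\ran=0$ for $0\le t\le\de$ and $0\le\tau<\dist(\supp\,\psi,K)$. Differentiating in $t$, we obtain the same identity for every $F_k$. Hence $\lan w^r(\tau),\psi\ran=0$ for small $\tau>0$. By Lemma \ref{lem-rotate} and the reflection principle, this holds for all $\tau>0$.\medskip

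{\bf Step 2}\ \ Fix a unit vector $\te\in\BR^d$ and a cutoff $\chi$ equal to $1$ near $K$. For $\la\ge1$ set $\psi_\la:=\chi\,\e^{\la\te\cdot x}$. By Lemma \ref{lem-Gevrey}(a), there is $R_1>0$ such that
\[
\|\psi_\la\|_+\le C\e^{R_1\la},\quad(\tri-\la^2)\psi_\la\in X_+(\Om\setminus K).
\]
By Step 1, $y(\tau):=\lan w^r(\tau),\psi_\la\ran$ satisfies $y''-\la^2y=\lan G^r,\psi_\la\ran$ and $y(0)=y'(0)=0$. For fixed $L>0$ it follows that
\[
2\la\,y(L)=\int_0^L\left(\e^{\la(L-\tau)}-\e^{-\la(L-\tau)}\right)\lan G^r(\tau),\psi_\la\ran\,\rd\tau.
\]
Both $y(L)$ and $\lan G^r(\tau),\psi_\la\ran$, $0\le\tau\le L$, are bounded by $C_L\e^{R_1\la}$. Therefore
\begin{equation}\label{eq-small}
\int_0^L\e^{-\la\tau}\lan G^r(\tau),\psi_\la\ran\,\rd\tau=O(\la\,\e^{-(L-R_1)\la})\quad\mbox{as }\la\to\infty.
\end{equation}

{\bf Step 3}\ \ Put $p_j:=\rho_j'(0)$ and
\[
\Phi_j(\la):=\int_{\BR^d}f_j(x)\,\e^{\la\te\cdot x}\rd x,\quad\pi_{jk}(\la):=\pa_t^k\left(h_j(t)\,\e^{\la\te\cdot\rho_j(t)}\right)\Big|_{t=0}.
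\]
Then $\lan F_k,\psi_\la\ran=\sum_j\pi_{jk}\Phi_j$. So the left-hand side of \eqref{eq-small} equals $\sum_jM_{rj}(\la)\Phi_j(\la)$, where
\[
M_{rj}(\la):=\sum_{k=0}^\infty P_r(\eta^k)\,\pi_{jk}(\la)\int_0^L\e^{-\la\tau}\f{\tau^{\be k}}{\Ga(\be k+1)}\,\rd\tau.
\]
Each $\pi_{jk}$ is a polynomial of degree at most $k$, in which $\la^k$ has the coefficient $h_j(0)(\te\cdot p_j)^k$. For $k\ge1$, Cauchy's inequality on the circle $|t|=c\min\{1,k/\la\}$ gives $|\pi_{jk}(\la)|\le C^{k+1}(\la^k+k!)$. Hence the terms of $M_{rj}$ with $k\ge N$ contribute at most
\[
\sum_{k\ge N}C^{k+1}\la^{k-\be k-1}+\int_0^L\e^{-\la\tau}\sum_{k\ge N}\f{C^{k+1}k!\,\tau^{\be k}}{\Ga(\be k+1)}\,\rd\tau=O(\la^{-1-(\be-1)N}).
\]
Among the terms with $k<N$, only $k=r$ survives. Since $r<N$ and $\be>1$, we conclude that
\[
\lim_{\la\to\infty}\la^{1+(\be-1)r}M_{rj}(\la)=h_j(0)(\te\cdot p_j)^r,\quad0\le r<N,\ 1\le j\le N.
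\]

Choose $\te$ so that the numbers $\te\cdot p_j$ are distinct. The limit is then a Vandermonde matrix times an invertible diagonal matrix. By \eqref{eq-small},
\[
\Phi_j(\la)=O(\la^{2+(\be-1)N}\e^{-(L-R_1)\la}).
\]
Here $L$ is arbitrary, and neither $\Phi_j$ nor $R_1$ depends on $L$. By Lemma \ref{lem-Laplace}, the integrals of $f_j$ over the hyperplanes $\te\cdot x=-\tau$ vanish for a.e.\ $\tau$. Equivalently, the Fourier transform of $f_j$ vanishes on $\BR\te$. The admissible $\te$ are dense in the unit sphere, so $f_j=0$.
\end{proof}

\subsection{Case of $\al=2$}

We prove Theorem \ref{thm-main}(b). By adding a zero profile if necessary, we may assume $N=2$. Write $K:=K(T)$ and
\[
\Box:=\pa_t^2-\tri,\quad D_j:=p_j\cdot\nb,\quad P:=(\pa_t+D_1)(\pa_t+D_2).
\]
As observed in \cite{LHY21}, $PF=0$. Hence the distribution $Pu$ satisfies $\Box Pu=0$ in $\Om\times(0,T)$, and it vanishes in $\om\times(0,T)$. The Holmgren--John theorem says that such a distribution vanishes wherever $\dist_\Om(x,\om)<\min\{t,T-t\}$; it follows by applying \cite[Theorem 8.6.8]{H90} along chains of balls. Thus
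\begin{equation}\label{eq-Pu}
Pu=0\quad\mbox{in }\Om\times I,\quad I:=(T_\om,T-T_\om)\ne\emptyset.
\end{equation}
We do not know the boundary values of $Pu$. Instead, we shall prove that $u$ is analytic in time outside $K$.\medskip

{\bf Step 1}\ \ The operator $Q:=2P-(1-p_1\cdot p_2)\Box$ is elliptic in $(x,t)$. This is the classical positivity of the energy-momentum tensor on two timelike vectors, which we check directly. The quadratic form of $Q$ at $(\tau,\xi)$ is $e_0+p_2\cdot e_1$, where
\[
e_0:=\tau^2+|\xi|^2+2\tau\,p_1\cdot\xi,\quad e_1:=2(\tau+p_1\cdot\xi)\xi+(\tau^2-|\xi|^2)p_1.
\]
We have $e_0\ge(1-|p_1|)(\tau^2+|\xi|^2)$ and $e_0^2-|e_1|^2=(1-|p_1|^2)(\tau^2-|\xi|^2)^2\ge0$. So the form is at least $(1-|p_1|)(1-|p_2|)(\tau^2+|\xi|^2)$.\medskip

{\bf Step 2}\ \ Since $|p_j|<1$, the operator $D_j^2-\tri$ is elliptic. Convolution with a fundamental solution gives $U_j\in H^2_{\rm loc}(\BR^d)$ with $(D_j^2-\tri)U_j=f_j$, and $U_j$ is real-analytic outside $\supp\,f_j$. Then $U(x,t):=\sum_jU_j(x-p_jt)$ satisfies $\Box U=F$ and $PU=0$, and it is real-analytic near $(\BR^d\setminus K)\times[0,T]$.

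Take $\chi\in C_0^\infty(\Om)$ equal to $1$ near $K$, and set
\[
y:=u-\chi U\in C([0,T];H_0^1(\Om))\cap C^1([0,T];L^2(\Om)).
\]
By \eqref{eq-Pu},
\begin{alignat*}{2}
\Box y & =H_1:=[\tri,\chi]U & \quad & \mbox{in }\Om\times(0,T),\\
Qy & =H_2:=-2[P,\chi]U-(1-p_1\cdot p_2)H_1 & \quad & \mbox{in }\Om\times I.
\end{alignat*}
The functions $H_1,H_2$ involve $U$ only on $\supp\,\nb\chi$. Hence $\|\pa_t^kH_i(t)\|\le C^{k+1}k!$ on $[0,T]$.

Let $I'\subset I$ be an interval, and let $I''$ be $I'$ shortened by $\ep\le1$ at both ends. Testing the elliptic equation with $\zeta(t)^2\ov y$, where $\zeta\in C_0^\infty(I')$ equals $1$ on $I''$ and $|\zeta'|\le C/\ep$, gives
\[
\|\nb_{x,t}y\|_{L^2(\Om\times I'')}\le C\left(\ep^{-1}\|y\|_{L^2(\Om\times I')}+\|H_2\|_{L^2(\Om\times I')}\right).
\]
The equation and the Dirichlet condition are invariant under time translations. By difference quotients, the same inequality therefore holds for the pairs $(\pa_t^ly,\pa_t^lH_2)$. Fix an interval $I_0\Subset I$ and apply the inequality successively for $l=k,\ldots,0$ with $\ep=c/(k+1)$. We obtain
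\[
\|\nb_{x,t}\pa_t^ky\|_{L^2(\Om\times I_0)}\le C^{k+1}(k+1)^{k+1}\le C^{k+1}k!.
\]

The coefficients $y_n=\lan y,\vp_n\ran$ solve $y_n''+\ka_n^2y_n=\lan H_1,\vp_n\ran$, so they are smooth on $[0,T]$. Let $\mathcal E_k(t)^2:=\sum_n(|y_n^{(k+1)}(t)|^2+\ka_n^2|y_n^{(k)}(t)|^2)$. The energy inequality for these ordinary differential equations gives
\[
\mathcal E_k(t)\le\mathcal E_k(t')+\int_0^T\|\pa_t^kH_1(\si)\|\,\rd\si,\quad t,t'\in[0,T].
\]
Averaging over $t'\in I_0$, we find $\mathcal E_k\le C^{k+1}k!$ on $[0,T]$. Thus $y:[0,T]\to L^2(\Om)$ is real-analytic.\medskip

{\bf Step 3}\ \ For every open $O\Subset\Om\setminus K$, the function $u=y+\chi U$ is now real-analytic on $[0,T]$ with values in $L^2(O)$. It vanishes in $O$ for small $t$ by the finite speed of propagation. Hence $\supp\,u(t)\subset K$ for all $t\in[0,T]$. The spatial Fourier transforms therefore satisfy
\[
(\pa_t^2+|\xi|^2)\wt u=\sum_{j=1}^2\wt f_j(\xi)\,\e^{-\ri t\,p_j\cdot\xi},\quad\wt u(\xi,0)=\pa_t\wt u(\xi,0)=0,
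\]
so that $\wt u(\xi,\,\cdot\,)$ is analytic. By \eqref{eq-Pu}, $(\pa_t+\ri\,p_1\cdot\xi)(\pa_t+\ri\,p_2\cdot\xi)\wt u=0$ in $I$, and hence in $[0,T]$. The initial conditions give $\wt u=0$. Consequently $\wt f_1(\xi)=\wt f_2(\xi)=0$ whenever $(p_1-p_2)\cdot\xi\ne0$, and so $f_1=f_2=0$.\qed

\begin{rem}\label{rem-time}
Suppose that $\om$ contains all points of $\Om$ near $\pa\Om$ and that $T<2T_\om$. Then uniqueness fails for all sufficiently small $p_1\ne p_2$. Indeed, $\Om\setminus\om$ contains a closed ball of radius $T/2+2\ep$, with some center $x_0$ and some $\ep>0$. Let $V\ne0$ be a smooth solution to $\Box V=0$ in $\BR^{d+1}$ whose Cauchy data at $t=T/2$ are supported in $\{|x-x_0|<\ep\}$. Set
\[
u_j(x,t):=\int_0^tV(x-p_j(t-\si),\si)\,\rd\si,\quad g_j:=(\pa_tV-D_jV)(\,\cdot\,,0).
\]
Since $(\pa_t+D_j)u_j=V$, we have $\Box u_j=g_j(x-p_jt)$. Moreover, $u:=u_1-u_2$ has zero initial values, and it is supported in the above ball for $0\le t\le T$ if $|p_j|T<\ep$. The profiles $g_1,-g_2$ are not both zero. Otherwise $(D_1-D_2)V(\,\cdot\,,0)=0$, which gives $V(\,\cdot\,,0)=0$, then $\pa_tV(\,\cdot\,,0)=0$, and hence $V=0$.
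\end{rem}

\subsection{Case of $N=m(\al)+1$}

We prove Theorem \ref{thm-main}(c). Let $\al=m/q$ in lowest terms and $D_j:=p_j\cdot\nb$. For a nonzero $\phi\in C_0^\infty(B)$, put
\[
\psi_j:=(-1)^j\prod_{\substack{k<l\\k,l\ne j}}(D_l-D_k)\phi,\quad V(x,t):=\sum_{j=1}^{m+1}\psi_j(x-p_jt).
\]
For $0\le r<m$ we have $\sum_jD_j^r\psi_j=0$. Indeed, up to sign, the operator applied to $\phi$ here is the expansion of a determinant with the rows $(D_j^0)_j,\ldots,(D_j^{m-1})_j,(D_j^r)_j$, two of which are equal. Hence $\pa_t^rV(\,\cdot\,,0)=0$ for $r<m$, that is, $V=J^m\pa_t^mV$. Define
\[
f_j:=((-D_j)^m-\tri^q)\psi_j,\quad u:=\sum_{l=0}^{q-1}J^{\al(l+1)}\tri^l\pa_t^mV.
\]
Each $f_j$ is obtained from $\phi$ by a nonzero differential operator with constant coefficients; for $\al=2$, note that $D_j^2\ne\tri$ because $d\ge2$. Such operators are injective on $C_0^\infty(\BR^d)$, so $f_j\ne0$. Since $\al q=m$, the sum telescopes to give
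\[
u-J^\al\tri u=J^\al(\pa_t^mV-\tri^qJ^m\pa_t^mV)=J^\al(\pa_t^m-\tri^q)V=J^\al\sum_jf_j(x-p_jt).
\]
Finally, $u(t)$ is supported in $K_B$. So $u$ is the solution to \eqref{eq-IBVP} for these profiles, and it has the required property.\qed

\section{Proofs of Theorems \ref{thm-irr} and \ref{thm-one}}\label{sec-other}

\begin{proof}[Proof of Theorem $\ref{thm-irr}$]
(a) By Lemma \ref{lem-bdy}, it suffices to treat \eqref{eq-int}. In both cases $F$ satisfies \eqref{eq-Gevrey} with $\de=T$, and each $\lan F(t),\vp_n\ran$ is real-analytic on $[0,T]$. So it is enough to prove $F_r=0$ for every $r\ge0$.

Lemmas \ref{lem-transfer} and \ref{lem-rotate} give \eqref{eq-poly}. Thus $\mathcal I$ contains the sequences
\[
\left(\f1M\sum_{l=0}^{M-1}\eta^{l(k-r)}\right)_{k\ge0},\quad M=1,2,\ldots.
\]
Their entries are bounded by $1$ and tend to $\de_{rk}$ as $M\to\infty$, because $\al$ is irrational. By dominated convergence, the function $g_r$ in \eqref{eq-gk} vanishes for every $\psi\in X_+(\om)$. Taking its Laplace transform, we obtain
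\[
\sum_n\f{\lan F_r,\vp_n\ran\lan\vp_n,\psi\ran}{\la^2+\ka_n^2}=0,\quad\la>0.
\]
The left-hand side is meromorphic in $\la^2$, so all its residues are zero. This means that the component of $F_r$ in each eigenspace of $A$ vanishes in $\om$. By Lemma \ref{lem-prop}(a), these components are zero.

(b) Subtract two sources with the same data and combine the terms having the same orbit. Part (a) gives $\sum_jg_j(x-\rho_j(t))=0$ with pairwise distinct analytic orbits, and we must show that all $g_j$ vanish. Taking Fourier transforms, we have $\sum_j\wt g_j(\xi)\,\e^{-\ri\xi\cdot\rho_j(t)}=0$. Since $\rho_j(0)=0$ and the orbits are distinct and analytic, there is $t_0$ at which the $\rho_j'(t_0)$ are pairwise distinct. The Wronskian at $t_0$ of the functions $\e^{-\ri\xi\cdot\rho_j(t)}$ is a nonvanishing factor times a polynomial in $\xi$. The part of highest degree of this polynomial is the Vandermonde determinant of the numbers $-\ri\xi\cdot\rho_j'(t_0)$, which is not identically zero. Hence $\wt g_j=0$ on a dense set, and $g_j=0$.
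\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-one}$]
By Lemma \ref{lem-bdy}, we may enlarge $\Om$ and assume \eqref{eq-int} with $\om\subset\Om\setminus K$; the set $\Om\setminus K$ remains connected. Since $u=0$ before the time $\inf\supp\,h$, we may shift the time origin so that $0\in\supp\,h$. (The normalization $\rho(0)=0$ is not used below.) Extend $h$ by zero for $t>T$. Suppose that $f\ne0$, and choose a unit vector $\te$ such that $\Phi(\la):=\int f(x)\,\e^{\la\te\cdot x}\rd x$ is not identically zero. Put $r(t):=\te\cdot\rho(t)$ and $z=\la^\be$.\medskip

{\bf Step 1}\ \ By \eqref{eq-Laplace}, the function $\wh u(z)(x)\,\e^{\ri\la y}$ is harmonic in $(x,y)\in(\Om\setminus K)\times\BR$. As $z\to\infty$, $\wh u(z)$ is bounded in $L^2(\Om)$ and is $O(\e^{-Tz/2})$ in $L^2(\om)$. Take $\chi\in C_0^\infty(\Om)$ equal to $1$ near $K$. The three-spheres inequality for harmonic functions, applied along chains of balls (see e.g.\ \cite{ARRV09}), gives $c_0\in(0,T)$ such that $\wh u(z)=O(\e^{-2c_0z})$ in $L^2(\supp\,\nb\chi)$. Since $\la=o(z)$,
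\begin{equation}\label{eq-product}
\Phi(\la)\int_0^Th(t)\,\e^{-zt+\la r(t)}\rd t=\lan\wh u(z),(\la^2-\tri)(\chi\,\e^{\la\te\cdot x})\ran=O(\e^{-c_0z}).
\end{equation}

{\bf Step 2}\ \ Fix $\phi_0$ with $\pi/2<\phi_0<\min\{\pi,\pi/\al\}$. Let $\mathcal C$ be the upward contour formed by the rays $\arg\zeta=\pm\phi_0$, $|\zeta|\ge1$, and the arc $|\zeta|=1$, $|\arg\zeta|\le\phi_0$. Consider the entire Wright function and the associated kernel
\[
W(x):=\f1{2\pi\ri}\int_{\mathcal C}\exp(\zeta-x\zeta^{\al/2})\,\rd\zeta,\quad k(y,t):=t^{-1}W(yt^{-\al/2}).
\]
For $y>0$, $k(y,\,\cdot\,)$ is a probability density on $(0,\infty)$ with Laplace transform $\exp(-yz^{\al/2})=\e^{-\la y}$ (see \cite[Appendix F]{M10}). By scaling, it is an approximate identity as $y\downarrow0$. Since $\al\phi_0/2<\pi/2$, the integral shows that there is $\ep>0$ such that, for each $\ell_0>0$,
\begin{equation}\label{eq-W}
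|W(x+\ell)|+|W'(x+\ell)|\le C\e^{-c|x|},\quad|\arg x|\le\ep,\ |\ell|\le\ell_0.
\end{equation}

For a fixed large $y_1>0$ and all large $y>0$, define
\[
\Psi(t):=\int f(x)\,k(y_1-\te\cdot x,t)\,\rd x,\quad V(y,t):=\int_0^{\min\{t,T\}}h(\si)\,k(y-r(\si),t-\si)\,\rd\si.
\]
Both are integrable in $t>0$. The Laplace transform of $\Psi*V(y,\,\cdot\,)$ is $\e^{-\la(y+y_1)}$ times the left-hand side of \eqref{eq-product}. By Lemma \ref{lem-Laplace}, this convolution vanishes in $(0,c_0)$. Now $\Psi$ is real-analytic for $t>0$, and it is not identically zero because its transform is $\e^{-\la y_1}\Phi(\la)$. Titchmarsh's theorem \cite{T26} states that if a convolution of integrable functions vanishes in $(0,c_0)$, then the factors vanish in intervals $(0,c_1)$ and $(0,c_2)$ with $c_1+c_2\ge c_0$. Here $c_1=0$, so $V(y,t)=0$ for $0<t<c_0$ and all large $y$.\medskip

{\bf Step 3}\ \ Fix $t\in(0,c_0)$ and put $\ell(\si):=(r(t)-r(t-\si))\si^{-\al/2}$. Then $|\ell(\si)|\le C\si^{\vartheta-\al/2}$. By \eqref{eq-W}, the function
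\[
x\longmapsto\int_0^th(t-\si)\,\si^{-1}W(x\si^{-\al/2}+\ell(\si))\,\rd\si
\]
is holomorphic for $x\ne0$, $|\arg x|<\ep$. For large real $x$ it equals $V(r(t)+x,t)=0$, so it vanishes for all $x>0$. Using the bound on $W'$ to remove $\ell(\si)$, we obtain
\[
\left|\int_0^th(t-\si)\,k(x,\si)\,\rd\si\right|\le C\int_0^t\si^{\vartheta-\al/2-1}|h(t-\si)|\,\rd\si,\quad x>0,
\]
with $C$ independent of $x$ and $t$. The left-hand side tends to $|h(t)|$ as $x\downarrow0$. Thus $|h|\le CJ^{\vartheta-\al/2}|h|$ in $(0,c_0)$, and iterating this inequality gives $h=0$ there. This contradicts $0\in\supp\,h$.
\end{proof}

\section{Concluding remarks}\label{sec-end}

For uniform motion, the number of profiles determined by one local observation is $m(\al)$. For $0<\al<2$ this requires no condition on the observation set or on the observation time. For $\al=2$ it requires subsonic sources which stay in $\Om$, and the time $T>2T_\om$.

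Several questions are not settled here. For two or more sources we assume that the orbits and amplitudes are analytic on an initial interval, and we do not know whether smoothness suffices. The counterexamples use uniform motion, so curved orbits may allow more than $m(\al)$ profiles when $\al$ is rational. For $\al=2$ we have not treated curved orbits or speeds $|p_j|\ge1$. Finally, our results concern uniqueness only. Since $m(\al)$ is unbounded on every interval of orders, it would be useful to have stability estimates which show how the distance from $\al$ to rational numbers with small numerators affects the reconstruction.

\end{document}
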